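\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\title{Good-$\lambda$ inequalities for the area integral\\ and the nontangential maximal function on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N$ and $A$ be the nontangential maximal function and the area integral of a multiharmonic function on a product of $k$ half-spaces. We prove good-$\lambda$ inequalities between $N$ and $A$, in both directions and for every $k$. For $k=2$ they read
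\[
|\{N>K\lambda,\ A\le\lambda\}|\le Ce^{-cK}|\{N>\lambda\}|,\qquad
|\{A>K\lambda,\ N\le\lambda\}|\le Ce^{-cK}|\{A>\lambda\}|,
\]
where the controlling function has the larger aperture. Both rates are optimal. As a consequence, the Fefferman--Stein type inequality recently proved by J.~Chen holds with any exponent in place of $2$, and on the set $\{A\le\lambda\}$ it improves by the factor $\exp(-cK^{2/k})$, which is optimal for every $k$.
\end{abstract}

\section{Introduction}

Let $X=\R^{d_1}\times\dots\times\R^{d_k}$ and $n=d_1+\dots+d_k$. Write $z=(z_1,\dots,z_k)$ with $z_i=(y_i,t_i)\in\R^{d_i}\times(0,\infty)$, and let $\nabla_i$ be the full gradient in $z_i$. A smooth function $u(z)$, with values in a Euclidean space, is \emph{multiharmonic} if it is harmonic in each $z_i$. Put
\[
R_\gamma(z)=\prod_{i=1}^kB(y_i,\gamma t_i),\qquad d\nu(z)=|\nabla_1\cdots\nabla_ku(z)|^2\,t_1\cdots t_k\,dz .
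\]
The nontangential maximal function and the area integral of aperture $\gamma$ are
\[
N_\gamma(x)=\sup_{z:\,x\in R_\gamma(z)}|u(z)|,\qquad
A_\gamma(x)^2=\int_{\{z:\,x\in R_\gamma(z)\}}\frac{d\nu(z)}{|R_\gamma(z)|}.
\]

\subsection*{Known results}

For $k=1$, Burkholder and Gundy \cite{BG} proved good-$\lambda$ inequalities: the set where $N>K\lambda$ and $A\le\eps\lambda$ is a small fraction of $\{N>\lambda\}$, and likewise with $N$ and $A$ interchanged. The optimal Gaussian decay, with the larger aperture on the controlling function, is due to Murai and Uchiyama \cite{MU} and to Ba\~nuelos and Moore \cite{BM}. It is closely related to the theorem of Chang, Wilson and Wolff \cite{CWW}.

For $k\ge2$ two kinds of substitutes are known. The first kind follows Fefferman and Stein \cite{FS}. Gundy and Stein \cite{GS}, Merryfield \cite{Me} and Sato \cite{Sa} proved estimates of the form
\begin{equation}\label{eq:GS}
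|\{A>\lambda\}|\le C\int\min(N/\lambda,1)^2\,dx
\end{equation}
on product domains. Recent extensions include \cite{Li,LLSY,LLWW}. The reverse direction was settled in November 2026 by Chen \cite{Ch}. For $k=2$ and Poisson extensions of $f\in C_c^\infty$ he proved
\begin{equation}\label{eq:Chen}
|\{N>\lambda\}|\le\int\min(N/\lambda,1)^2\,dx\le C\int\min(A/\lambda,1)^2\,dx ,
\end{equation}
and he indicated the extension to more factors. Estimates of this kind are sometimes also called good-$\lambda$ inequalities. However, they contain no small factor, and they compare only the two distribution functions.

The second kind follows Chang, Wilson and Wolff. Pipher \cite{Pi}, Fefferman and Pipher \cite{FP}, and very recently Li, Pipher and Wu \cite{LPW} and Han, Li, Wick and Wu \cite{HLWW} proved, in various product and flag settings, that $\|f\|_p\le Cp^{k/2}\|Af\|_p$ for $p\ge2$. The corresponding tail bound $\exp(-cK^{2/k})$ holds when the square function is bounded everywhere, or on a whole rectangle.

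\subsection*{New results}

We prove good-$\lambda$ inequalities with a small factor. To our knowledge, none was previously known between $N$ and $A$ for $k\ge2$, in either direction or with any rate of decay.

\begin{theorem}\label{th:main}
Let $k\ge1$ and $0<\alpha<\beta$. There is a constant $C_0$, depending only on $\alpha,\beta,d_1,\dots,d_k$, such that for every multiharmonic $u$, all $p\ge2$ and all $\lambda,\mu>0$,
\begin{align}
\bigl|\{N_\alpha>C_0(p^{k/2}\mu+p^{k-1}\lambda),\ A_\beta\le\mu\}\bigr|&\le e^{-p}\,|\{N_\alpha>\lambda\}|,\label{eq:N}\\
\bigl|\{A_\alpha>C_0\,p^{k/2}\lambda,\ N_\beta\le\lambda\}\bigr|&\le e^{-p}\,|\{A_\alpha>\lambda\}|.\label{eq:A}
\end{align}
\end{theorem}

No growth condition or boundary values are assumed. In particular, for $k\ge2$ and $K\ge1$,
\begin{align}
|\{N_\alpha>K\lambda,\ A_\beta\le\lambda\}|&\le C\exp(-cK^{1/(k-1)})\,|\{N_\alpha>\lambda\}|,\label{eq:NK}\\
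|\{A_\alpha>K\lambda,\ N_\beta\le\lambda\}|&\le C\exp(-cK^{2/k})\,|\{A_\alpha>\lambda\}|.\label{eq:AK}
\end{align}
The two independent levels in \eqref{eq:N} give the following sharp form of Chen's theorem.

\begin{theorem}\label{th:FS}
Let $u$ be the Poisson extension of $f\in L^2(X)$.
\begin{itemize}
\item[(a)] If $0<\alpha<\beta$, $0<r<\infty$, $K\ge1$ and $\lambda>0$, then
\begin{equation}\label{eq:FS}
|\{N_\alpha>K\lambda,\ A_\beta\le\lambda\}|\le C_r\exp(-cK^{2/k})\int\min(A_\beta/\lambda,1)^r\,dx .
\end{equation}
\item[(b)] Let $\Phi$ be continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(2s)\le c_\Phi\Phi(s)$. For all $\alpha,\beta>0$, the integrals $\int\Phi(N_\alpha)$ and $\int\Phi(A_\beta)$ are comparable, with constants depending only on $c_\Phi,\alpha,\beta$ and the dimensions.
\end{itemize}
\end{theorem}

The case $\Phi(s)=\min(s/\lambda,1)^2$ of (b) contains \eqref{eq:GS} and \eqref{eq:Chen}. Unequal apertures in the different factors, as in \cite{Ch}, are covered by monotonicity. With $\eta=C_r\exp(-cK^{2/k})$, part (a) gives
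\[
|\{N_\alpha>K\lambda\}|\le(1+\eta)\,|\{A_\beta>\lambda\}|+\frac{\eta}{\lambda^r}\int_{\{A_\beta\le\lambda\}}A_\beta^r\,dx .
\]

\begin{proposition}\label{pr:sharp}
\begin{itemize}
\item[(a)] For large $K$, the factors in \eqref{eq:NK}, \eqref{eq:AK} and \eqref{eq:FS} (with $r\ge2$) cannot be smaller than $\exp(-CK^{2/k})$, even for Poisson extensions of $L^2$ functions.
\item[(b)] If $K<2^k-1$, no inequality $|\{N_\alpha>K\lambda,\ A_\beta\le\eps\lambda\}|\le\eta(\eps)|\{N_\alpha>\lambda\}|$ with $\eta(0+)=0$ holds for all multiharmonic $u$.
\end{itemize}
\end{proposition}

Thus the powers of $K$ in \eqref{eq:AK} and \eqref{eq:FS} are optimal for every $k$, and the power in \eqref{eq:NK} is optimal for $k=2$. For $k\ge3$ we do not know whether $1/(k-1)$ can be replaced by $2/k$ in \eqref{eq:NK}. Part (b) shows that the familiar formulation with $K=2$ fails when $k\ge2$.

\subsection*{Method}

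We replace stopping times and sawtooth regions by three tools. The first is Solyanik's theorem. It says that, after an exponentially small part of a set is removed, the set has density at least $e^{-Cp}$ in all relevant rectangles. Such small enlargements have been used before in versions of Journ\'e's lemma \cite{CLMP}.

The second is a pair of weighted $L^2$ inequalities in which densities appear to the power $1\pm1/p$. They cost a factor $p$ in each variable, and the power is harmless for densities above $e^{-Cp}$. One refines Merryfield's inequality \cite{Me}. The other is a local form of the weighted inequalities of \cite{CWW,Wi}.

The third is a randomized stopping rule (Lemma \ref{le:flow}) whose stopping measure is dominated by a convex expression in the weight. It lets us pass through intermediate square functions one variable at a time, as in \cite{Pi}, while staying localized to $\{N>\lambda\}$.

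\section{Conventions and a covering lemma}

Throughout,
\[
p\ge2,\qquad q=1+\frac1p,\qquad\theta=1-\frac1p,\qquad\text{so that } q+\theta=2 .
\]
Constants $C,c$ depend only on dimensions, apertures and fixed kernels. They never depend on $p$, nor on a threshold constant $C_0$ that is still to be chosen. We write $\av g_E$ for the average of $g$ over $E$, put $\phi_t(y)=t^{-d}\phi(y/t)$, and set $0/0=0$. All sets and functions are Borel.

Let $M$ be the uncentered maximal operator over products of open balls. Iterating the Hardy--Littlewood theorem gives $\|M\|_{L^2\to L^2}\le C$ and $\|M\|_{L^q\to L^q}\le Cp^k$. We use three elementary facts:
\begin{gather}
\int A_\gamma^2\,w\,dx=\int\av w_{R_\gamma(z)}\,d\nu(z)\qquad(w\ge0),\label{eq:ton}\\
s^\theta\le e^Ls\quad\text{and}\quad s\le e^Ls^q\qquad\text{if } s\ge e^{-Lp},\label{eq:pow}\\
|\av h_E|^2\av g_E^{-\theta}\le\bigl\langle(|h|^2g^{-\theta})^{1/q}\bigr\rangle_E^{\,q}\qquad(g\ge0,\ h=0\text{ where }g=0).\label{eq:hol}
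\end{gather}
The last one is H\"older's inequality with exponents $2/q$ and $2/\theta$.

Call $u$ \emph{regular} if it is multiharmonic on $\{t_1,\dots,t_k>-\delta\}$ for some $\delta>0$. For regular functions we identify $x_i$ with the boundary point $(x_i,0)$. For any multiharmonic $u$, the function $u_\delta(y,t)=u(y,t_1+\delta,\dots,t_k+\delta)$ is regular, and
\begin{equation}\label{eq:reg}
N_\gamma u_\delta\uparrow N_\gamma u\quad(\delta\downarrow0),\qquad A_\gamma u_\delta\le CA_\gamma u .
\end{equation}
The first assertion is clear. For the second, apply in each variable the inequality
\[
\iint_{|y-x|<\gamma t}|h(y,t+\delta)|^2t^{1-d}\,dy\,dt\le C\iint_{|y-x|<\gamma t}|h(y,t)|^2t^{1-d}\,dy\,dt
\]
for harmonic $h$. On $t\ge\delta$ this is a change of variables. On $t<\delta$ it follows from the mean value inequality, since $(y,t+\delta)$ has distance at least $c\delta$ from the boundary of the cone.

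For $I\subset[k]=\{1,\dots,k\}$ we use the notation $x_I$, $z_I$, $R_\gamma(z_I)$, $\nabla_I=\prod_{i\in I}\nabla_i$ and $t_I=\prod_{i\in I}t_i$. An empty product of spaces is a point of measure one. So for $k=0$, $u$ is a constant, $N_\gamma=|u|$, and $\nu$ has mass $|u|^2$.

The only nonstandard result we quote is Solyanik's theorem \cite{So}; see \cite[Theorems 1 and 2]{HP}. \emph{If $U\subset\R^m$ has finite measure and $0<\eta<1/2$, then the union of all open axis-parallel boxes $P$ with $\av{\one_U}_P>1-\eta$ has measure at most $(1+C_m\eta^{1/m})|U|$.}

\begin{lemma}\label{le:core}
Let $0<\gamma<\gamma'$ and $L\ge1$. Let $O\subset X$ be open and of finite measure, and let $G\subset O$ satisfy $|G|>e^{-Lp}|O|$. There is a set $G'\subset G$ with $|G'|\ge|G|/2$ and the following property. If $I\ne\emptyset$, if $R_\gamma(z_I)\times\{x_{I^c}\}$ meets $G'$, and if $R_{\gamma'}(z_I)\times\{x_{I^c}\}\subset O$, then
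\[
\av{\one_G(\cdot,x_{I^c})}_{R_{\gamma'}(z_I)}\ge e^{-CLp}.
\]
\end{lemma}

We call $G'$ a \emph{$(\gamma,\gamma')$-core of $G$ in $O$}. In every application $L\le C$.

\begin{proof}
Put $U=O\setminus G$. Let $H_I$ be the set of $x$ such that $\av{\one_U(\cdot,x_{I^c})}_P>1-\eta$ for some open box $P\ni x_I$. Almost every point of $U$ lies in $H_I$. Solyanik's theorem, applied on slices, therefore gives $|H_I\setminus U|\le C\eta^{1/n}|O|$. Take $\eta=ce^{-nLp}$ and $G'=G\setminus\bigcup_IH_I$. Then $|G'|\ge|G|/2$ if $c$ is small.

Suppose $x\in G'$ and $x_I\in R_\gamma(z_I)$. There is a box $P$ with $x_I\in P\subset R_{\gamma'}(z_I)$ and $|P|\ge c|R_{\gamma'}(z_I)|$. Since $P\times\{x_{I^c}\}\subset O$ and $x\notin H_I$, the slice of $G$ has density at least $\eta$ in $P$.
\end{proof}

\section{Two estimates in one variable}

In this section we work on $\R^d$. Cubes are half-open and axis-parallel, and $\ell(Q)$ is the side length of $Q$. We write $h_Q=\av h_Q$ and
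\[
\omega(h,Q)=\max_{Q'}|h_{Q'}-h_Q|,
\]
where $Q'$ runs over the $2^d$ children of $Q$. The first lemma is proved by a convexity (Bellman function) argument.

\begin{lemma}\label{le:bell}
Let $g\ge0$ and $h$ be bounded, with $h=0$ where $g=0$.
\begin{itemize}
\item[(a)] $\displaystyle\sum_{Q\text{ dyadic}}|Q|\,\omega(h,Q)^2g_Q^{-\theta}\le Cp\int|h|^2g^{-\theta}$.
\item[(b)] Let $0<a<b$, and let $\Psi$ be smooth, of integral zero and supported in $\overline{B(0,a)}$. Then
\[
\iint|\Psi_t*h(y)|^2\av g_{B(y,bt)}^{-\theta}\,\frac{dy\,dt}t\le Cp\int|h|^2g^{-\theta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By monotone convergence we may assume $\inf g>0$. Let $F(\xi,\eta)=|\eta|^2\xi^{-\theta}$. The second derivative of $F$ along a line with direction $(\dot\xi,\dot\eta)$ is, with $\zeta=\eta\dot\xi/\xi$,
\[
\xi^{-\theta}\bigl(2|\dot\eta|^2-4\theta\,\zeta\cdot\dot\eta+\theta(1+\theta)|\zeta|^2\bigr)\ge\frac{2(1-\theta)}{1+\theta}\,\xi^{-\theta}|\dot\eta|^2\ge\frac1p\,\xi^{-\theta}|\dot\eta|^2 .
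\]
In particular $F$ is convex. Since $g_{Q'}\le2^dg_Q$, Taylor's formula gives
\begin{equation}\label{eq:bell}
\omega(h,Q)^2g_Q^{-\theta}\le Cp\Bigl(2^{-d}\sum_{Q'}F(g_{Q'},h_{Q'})-F(g_Q,h_Q)\Bigr).
\end{equation}
Multiply by $|Q|$ and sum. The sum telescopes over generations, and $0\le F(g_Q,h_Q)\le\av{F(g,h)}_Q$. This proves (a).

Let $Q(x,\ell)=x+[0,\ell)^d$, and let $J(x,\ell)$ be the left side of \eqref{eq:bell} for this cube. Integrating \eqref{eq:bell} in $x$ and telescoping in the same way gives
\begin{equation}\label{eq:J}
\iint J(x,\ell)\,\frac{dx\,d\ell}\ell\le Cp\int|h|^2g^{-\theta}.
\end{equation}

Fix $(y,t)$, and put $\psi=\Psi_t(y-\cdot)$ and $\ell_j=2^{-j}(b-a)t/(2\sqrt d)$. Take any translate of the lattice of cubes of side $\ell_1$, together with their dyadic descendants. The martingale expansion gives
\[
\int\psi h=\sum_{\ell(Q)=\ell_1}h_Q\int_Q\psi+\sum_{j\ge1}\sum_{\ell(Q)=\ell_j}\sum_{Q'}|Q'|(\psi_{Q'}-\psi_Q)(h_{Q'}-h_Q).
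\]
Only cubes meeting $B(y,at)$ contribute. In the second sum, a cube of side $\ell_j$ contributes at most $C2^{-j}t^{-d}|Q|\,\omega(h,Q)$. The first sum has boundedly many terms, and its coefficients are bounded and add up to zero. Its cubes are connected through common faces, and two cubes with a common face are children of a cube of side $\ell_0$. So the first sum is at most $C\sum\omega(h,Q)$, taken over the cubes of side $\ell_0$ that have lattice vertices and meet $B(y,at)$.

All these cubes lie in $B=B(y,bt)$. Averaging over the translates of the lattice, we get
\[
|\Psi_t*h(y)|\le C\sum_{j\ge0}2^{-j}t^{-d}\int_{\{x:\,Q(x,\ell_j)\subset B\}}\omega(h,Q(x,\ell_j))\,dx .
\]
By Jensen's inequality and Fubini's theorem, $t^{-d}\int_{\{Q(x,\ell_j)\subset B\}}g_{Q(x,\ell_j)}^\theta\,dx\le C\av g_B^\theta$. The Cauchy--Schwarz inequality now yields
\[
|\Psi_t*h(y)|^2\av g_B^{-\theta}\le C\sum_{j\ge0}2^{-j}t^{-d}\int_BJ(x,\ell_j)\,dx .
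\]
Integrate against $dy\,dt/t$ and use \eqref{eq:J}.
\end{proof}

We shall twice use the identity $\partial_t\phi_t=-\dv[(y\phi)_t]=-t^{-1}(\dv(y\phi))_t$.

\begin{lemma}\label{le:poin}
Let $0<\gamma<\gamma'$, let $v$ be a regular harmonic function, and let $z_0=(y_0,t_0)$. If $0\le g\le1$ and $g$ vanishes outside $B(y_0,\gamma t_0)$, then
\[
\int|v(x,0)-v(z_0)|^2g(x)^\theta\,dx\le Cp\iint_{t<2t_0}|\nabla v|^2\av g_{B(y,\gamma't)}^\theta\,t\,dy\,dt .
\]
\end{lemma}

\begin{proof}
Denote the integral on the right by $E$. Take an even $\phi\in C_c^\infty(B(0,\gamma))$ with integral one, and put $\tilde v(\cdot,t)=\phi_t*(v-t\partial_tv)(\cdot,t)$. Since $\partial_t^2v=-\Delta_yv$,
\[
\partial_t\tilde v=\sum_{j=1}^d(\partial_j\phi-y_j\phi)_t*\partial_jv+(\dv(y\phi))_t*\partial_tv .
\]
All these kernels have integral zero. Let $\Psi$ be the vector of their reflections.

Put $f=v(\cdot,0)-\tilde v(\cdot,t_0)=-\int_0^{t_0}\partial_t\tilde v\,dt$ and $h=fg^\theta$. By Cauchy--Schwarz and Lemma \ref{le:bell}(b),
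\[
\int|f|^2g^\theta=\int f\cdot h\le\iint_{t<t_0}|\nabla v|\,|\Psi_t*h|\,dy\,dt\le E^{1/2}\Bigl(Cp\int|f|^2g^\theta\Bigr)^{1/2}.
\]
Hence $\int|f|^2g^\theta\le CpE$. For $x\in B(y_0,\gamma t_0)$, the mean value inequality gives
\[
|\tilde v(x,t_0)-v(z_0)|^2\le Ct_0^2\sup_{|y-x|\le\gamma t_0}|\nabla v(y,t_0)|^2\le C\iint_{|y-x|<\gamma't,\ t<2t_0}|\nabla v|^2t^{1-d}\,dy\,dt .
\]
The integral of the last expression against $g^\theta$ is at most $CE$, because $\av{g^\theta}\le\av g^\theta$.
\end{proof}

\section{Control of the area integral: proof of \eqref{eq:A}}

Merryfield's inequality \cite{Me} corresponds to the exponent $2$ in place of $q$ in the next proposition. We follow his integration by parts, but we need the correct constant as $q\to1$.

\begin{proposition}\label{pr:mer}
Let $0<a<b$ and $g\ge0$. If $N_b\le\lambda$ on $\{g>0\}$, then
\[
\int\av g_{R_a(z)}^{\,q}\,d\nu(z)\le Cp^k\lambda^2\int g^q .
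\]
\end{proposition}

\begin{proof}
By Fatou's lemma and \eqref{eq:reg}, we may assume that $u$ is regular and that $g$ is bounded with compact support. Steps 1 and 2 take place on a single factor $\R^d$.

\emph{Step 1: an energy estimate.} Let $s=(a+b)/2$. Let $\phi$ be smooth and radial, of integral one, positive on $B(0,s)$ and zero elsewhere. Put $\Psi=(\nabla\phi,\dv(y\phi),y\phi)$. Then $\int\Psi=0$, and $|\Psi|^2\le C\phi$ because $\phi\ge0$ has bounded second derivatives. Define
\[
\mathcal Eg(y,t)=|\Psi_t*g(y)|^2(\phi_t*g(y))^{-\theta}.
\]
We claim that
\begin{equation}\label{eq:energy}
\iint\mathcal Eg\,\frac{dy\,dt}t\le Cp\int g^q .
\end{equation}
Put $\rho_j=\phi_{2^jt}*g(y)$, and suppose $\rho_0>0$. By Cauchy--Schwarz, $|\Psi_t*g|^2\le C\rho_0\rho_1$. Also $\rho_0\le C\rho_1$, so $\mathcal Eg\le C\rho_1^q$. Since $g$ is bounded, there is a least $j\ge0$ with $\rho_{j+1}\le2\rho_j$. If $j\ge1$, then $\rho_j-\rho_{j-1}\ge\rho_j/2$ and $\rho_j\ge2^{j-1}\rho_1$. Hence, whether $j=0$ or $j\ge1$,
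\[
\mathcal Eg\le2|\Psi_t*g|^2\rho_1^{-\theta}+C\sum_{j\ge1}2^{-j}|\rho_j-\rho_{j-1}|^2\rho_{j+1}^{-\theta}.
\]
Now $\rho_{j+1}\ge c\av g_{B(y,\frac32s2^jt)}$. Lemma \ref{le:bell}(b), with $h=g$ and the kernels $\Psi$ and $\phi-\phi_{1/2}$, gives \eqref{eq:energy}.

\emph{Step 2: one variable.} Let $v$ be regular, harmonic, and bounded on the union of the cones of aperture $b$ over $\{g>0\}$. Put $\rho=\phi_t*g$. We claim that
\begin{equation}\label{eq:mer1}
\iint|\nabla v|^2\rho^q\,t\,dy\,dt\le\int|v(x,0)|^2g^q\,dx+C\iint|v|^2\,\mathcal Eg\,\frac{dy\,dt}t .
\end{equation}
Put $V=|v|^2$ and $H(t)=\int(V-t\partial_tV)\rho^q\,dy$. Then $H(0+)=\int|v(x,0)|^2g^q\,dx$. Also $H(\infty)=0$, since $v$ and $t\nabla v$ are bounded on $\{\rho>0\}$ and $\int\rho^q\,dy\to0$.

Let $\zeta=(y\phi)_t*g$, so that $\partial_t\rho=-\dv\zeta$. Since $|\zeta|\le s\rho$, the field $\rho^{q-1}\zeta$ is $C^1$. Integrating by parts in $y$, with $\Delta$ and $\nabla$ acting in $(y,t)$, we find
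\begin{align*}
H'(t)&=-\int t\rho^q\Delta V-\int t\,\nabla V\cdot\nabla\rho^q+\int V\partial_t\rho^q,\\
\int V\partial_t\rho^q&=q\int\rho^{q-1}\zeta\cdot\nabla_yV+q(q-1)\int V\rho^{q-2}\zeta\cdot\nabla_y\rho .
\end{align*}
We have $\Delta V=2|\nabla v|^2$, $|\nabla V|\le2|v||\nabla v|$ and $t|\nabla\rho|+|\zeta|\le C|\Psi_t*g|$. Since $q-2=-\theta$, the arithmetic--geometric mean inequality gives
\[
H'(t)\le-\int t|\nabla v|^2\rho^q\,dy+\frac Ct\int|v|^2\,\mathcal Eg\,dy .
\]
Integration in $t$ proves \eqref{eq:mer1}.

\emph{Step 3: induction on $k$.} The case $k=0$ is trivial. Write $z=(z_1,z')$, $x=(x_1,x')$ and $\nabla'=\nabla_2\cdots\nabla_k$. For fixed $z'$, apply \eqref{eq:mer1} to $v=\nabla'u(\cdot,z')$ and the weight $\bar g(x_1)=\av{g(x_1,\cdot)}_{R_a(z')}$. The required boundedness of $v$ follows from interior estimates in $z'$, since $a<b$.

We have $\av g_{R_a(z)}\le C\phi_{t_1}*\bar g(y_1)$. By \eqref{eq:hol},
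\[
\mathcal E\bar g(z_1)\le\av{g_{z_1}}_{R_a(z')}^{\,q},\qquad\text{where } g_{z_1}(x')=\bigl(\mathcal E[g(\cdot,x')](z_1)\bigr)^{1/q}.
\]
If $g_{z_1}(x')>0$, then $g(x_1,x')>0$ for some $x_1\in B(y_1,bt_1)$. So the pair $u(z_1,\cdot)$, $g_{z_1}$ satisfies the hypothesis of the proposition in $k-1$ variables. By continuity, so does the pair $u(x_1,\cdot)$, $g(x_1,\cdot)$. Integrate \eqref{eq:mer1} against $t_2\cdots t_k\,dz'$ and use the induction hypothesis:
\[
\int\av g_{R_a(z)}^{\,q}\,d\nu\le Cp^{k-1}\lambda^2\Bigl(\int g^q+\int\!\!\int\mathcal E[g(\cdot,x')](z_1)\,\frac{dz_1}{t_1}\,dx'\Bigr).
\]
Now apply \eqref{eq:energy}.
\end{proof}

\begin{corollary}\label{co:carl}
Let $0<a<b$, $U=\{N_b>\lambda\}$ and $Z=\{z:\av{\one_U}_{R_a(z)}\le1/2\}$. For every $g\ge0$,
\[
\int_Z\av g_{R_a(z)}^{\,q}\,d\nu\le Cp^k\lambda^2\int g^q .
\]
\end{corollary}

\begin{proof}
If $z\in Z$ and $\av g_{R_a(z)}>s$, then $\{Mg>s\}\setminus U$ has density at least $1/2$ in $R_a(z)$. Apply Proposition \ref{pr:mer}, with $p=2$, to the indicator of this set. It shows that such $z$ have $\nu$-measure at most $C\lambda^2|\{Mg>s\}|$. Integrating against $qs^{q-1}ds$ gives the bound $C\lambda^2\|Mg\|_q^q\le Cp^{kq}\lambda^2\|g\|_q^q$. Finally, $p^{kq}\le Cp^k$.
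\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
The set $\Omega=\{A_\alpha>\lambda\}$ is open by Fatou's lemma, and we may assume $|\Omega|<\infty$. Fix $\gamma\in(\alpha,\beta)$. Let $O=\{M\one_\Omega>c\}$, with $c$ so small that $R_\gamma(z)\subset O$ whenever $\av{\one_\Omega}_{R_\alpha(z)}\ge1/2$. Then $\Omega\subset O$ and $|O|\le C|\Omega|$.

Let $G\subset\Omega$ be the set on the left of \eqref{eq:A}, with $C_0\ge1$, and suppose that $|G|>e^{-p}|\Omega|$. We show that $C_0\le C$. Let $G'$ be an $(\alpha,\gamma)$-core of $G$ in $O$. By \eqref{eq:ton},
\begin{equation}\label{eq:split}
\tfrac12C_0^2p^k\lambda^2|G|\le\int\av{\one_{G'}}_{R_\alpha(z)}\,d\nu(z).
\end{equation}

First consider the $z$ with $\av{\one_\Omega}_{R_\alpha(z)}>1/2$. If the integrand is nonzero, then $\av{\one_G}_{R_\gamma(z)}\ge e^{-Cp}$. By \eqref{eq:pow}, the integrand is then at most $C\av{\one_G}_{R_\gamma(z)}^{\,q}$. By Proposition \ref{pr:mer}, these $z$ contribute at most $Cp^k\lambda^2|G|$.

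Now let $R=R_\alpha(z)$ satisfy $\av{\one_\Omega}_R\le1/2$. For $x\in R\cap\Omega$ and $0<s\le1$, the set $x+s(R-x)$ contains $x$ and lies in $R$. The density of $\Omega$ in it is continuous in $s$ and equals $1$ for small $s$, so it equals $1/2$ for some $s$. These sets are balls for a single norm. The Vitali lemma gives disjoint ones $R_j\subset R\cap O$, with $|R_j\setminus\Omega|=|R_j|/2$, whose dilates $5R_j$ cover $R\cap\Omega$. Therefore
\[
|G\cap R|\le\sum_j5^n|R_j|\inf_{R_j}M\one_G\le C\int_R\one_{O\setminus\Omega}\,M\one_G .
\]
By \eqref{eq:ton} and H\"older's inequality, these $z$ contribute at most
\[
C\int_{O\setminus\Omega}A_\alpha^2\,M\one_G\le C\lambda^2\|M\one_G\|_q|O|^{1/(p+1)}\le Cp^k\lambda^2|G|\Bigl(\frac{|O|}{|G|}\Bigr)^{1/(p+1)}\le Cp^k\lambda^2|G| .
\]
Thus \eqref{eq:split} gives $C_0\le C$.
\end{proof}

\section{Partial area integrals}

\subsection*{A randomized stopping rule}

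We work on $\R^d$ again. Fix $\gamma>0$ and put $\kappa=2\sqrt d/\gamma$. For a dyadic cube $Q$ with center $c_Q$, let $z_Q=(c_Q,\kappa\ell(Q))$. Then $Q\subset R_{\gamma/2}(z_Q)$.

\begin{lemma}\label{le:flow}
Let $\eps=e^{-p}$. Let $h\ge0$ be bounded and integrable, and let $0\le w\le\min(1,(h-\eps)_+)$. Let $\mathcal S$ be the family of dyadic cubes $Q$ such that $h_Q>2^{-d-1}\eps^2$ and $h_{Q'}<\eps/2$ for some child $Q'$. Let $\mathcal T$ be the set of $(y,t)$ such that $B(y,\gamma t)$ meets some $Q\in\mathcal S$ with $t<2\kappa\ell(Q)$. Then, for every regular harmonic $v$,
\[
\int|v(x,0)|^2w\,dx\le Cp\iint_{\mathcal T}|\nabla v|^2\av w_{B(y,\gamma t)}^\theta\,t\,dy\,dt+\frac Cp\sum_{Q\in\mathcal S}|v(z_Q)|^2\,|Q|\,\omega(h,Q)^2h_Q^{-\theta}.
\]
\end{lemma}

\begin{proof}
Define a convex function $\chi$ by $\chi(0)=\chi'(0)=0$ and
\[
\chi''(s)=\frac1{ps}\,\one_{(\eps^2/2,\,\eps/2)}(s).
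\]
Then $\chi=0$ on $[0,\eps^2/2]$ and $\chi'=1$ on $[\eps/2,\infty)$. In particular $\chi(h)\ge w$. Put
\[
F_Q=\sum_{Q'}|Q'|\chi(h_{Q'}),\qquad m_Q=F_Q-|Q|\chi(h_Q)\ge0,\qquad\sigma_Q=\frac{|Q|\chi(h_Q)}{F_Q}\in[0,1].
\]
If $m_Q>0$, then the averages $h_{Q'}$ are neither all $\ge\eps/2$ nor all $\le\eps^2/2$, so $Q\in\mathcal S$. Since $\chi''(s)\le1/(ps)$, we have for $a>0$ and $s\ge0$
\[
\chi(s)-\chi(a)-\chi'(a)(s-a)\le\frac1p\Bigl(s\log\frac sa-s+a\Bigr)\le\frac{(s-a)^2}{pa}.
\]
On $\mathcal S$ we have $h_Q^{-1/p}\le C$. Hence
\begin{equation}\label{eq:mQ}
m_Q\le\frac Cp\,|Q|\,\omega(h,Q)^2h_Q^{-\theta}\,\one_{\{Q\in\mathcal S\}}.
\end{equation}

We now move the mass $w\,dx$ up the dyadic tree. At each cube $Q$ we stop the fraction $1-\sigma_Q$ of the mass that arrives there. Fix a dyadic length $\delta$, and put $w_\delta=\min(w,\chi(h_P))$ on each dyadic cube $P$ of side $\delta$. Then $w_\delta\to w$ almost everywhere as $\delta\to0$. Define
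\[
\tau_Q=\one_Qw_\delta\ \text{ if }\ell(Q)=2\delta,\qquad\tau_Q=\sum_{Q'}\sigma_{Q'}\tau_{Q'}\ \text{ if }\ell(Q)>2\delta,\qquad\pi_Q=(1-\sigma_Q)\tau_Q .
\]
By induction $\int\tau_Q\le F_Q$, so $\int\pi_Q\le m_Q$. Since $h\in L^1$, we have $\sigma_Q=0$ for all large cubes. Hence $\sum_Q\pi_Q=w_\delta$, where sums run over $\ell(Q)\ge2\delta$. It follows that
\[
\int|v(x,0)|^2w_\delta\le2\sum_Qm_Q|v(z_Q)|^2+2\sum_Q\int|v(x,0)-v(z_Q)|^2\pi_Q .
\]
The first sum is handled by \eqref{eq:mQ}.

For the second, write $B=B(y,\gamma t)$ and introduce the norm $\|f\|_B=\av{|f|^{1/\theta}}_B^\theta$. Lemma \ref{le:poin}, with $g=\pi_Q^{1/\theta}$ and apertures $\gamma/2<\gamma$, bounds the second sum by
\[
Cp\iint|\nabla v|^2\sum_{Q:\,2\kappa\ell(Q)>t}\|\pi_Q\|_B\;t\,dy\,dt .
\]
The inner sum vanishes outside $\mathcal T$. Let $\ell_0$ be the smallest side length allowed in it. The ball $B$ meets at most $C$ dyadic cubes $P$ of side $\ell_0$. On each such $P$, all the functions $\pi_Q$ with $Q\supseteq P$ are nonnegative constant multiples of $\tau_P$. Their norms therefore add:
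\[
\sum_{Q\supseteq P}\|\one_P\pi_Q\|_B=\Bigl\|\one_P\sum_{Q\supseteq P}\pi_Q\Bigr\|_B\le\|w\|_B\le\av w_B^\theta .
\]
The last step uses $w\le1$. So the inner sum is at most $C\av w_B^\theta$. Let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

\subsection*{Removing one variable}

Let $u$ be regular. For $I\subset[k]$ and an open set $O\subset X$, define
\[
A^O_{I,\gamma}(x)^2=\int_{\{z_I:\ x\in R_\gamma(z_I)\times\{x_{I^c}\}\subset O\}}|\nabla_Iu(z_I,x_{I^c})|^2\,\frac{t_I\,dz_I}{|R_\gamma(z_I)|}.
\]
This function vanishes outside $O$. Note that $A^O_{\emptyset,\gamma}(x)=|u(x)|\one_O(x)$ and $A^O_{[k],\gamma}\le A_\gamma$.

\begin{proposition}\label{pr:desc}
Let $0<\gamma<\gamma'<\beta$ and $I=[k-1]$. There are constants $C_0,C_1$ with the following property. Let $O\supset\{N_\beta>\lambda\}$ be open and of finite measure, and put $O'=\{M\one_O>e^{-C_1p}\}$. Then, for all $s>0$,
\[
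\bigl|\{A^O_{I,\gamma}>C_0(p^{1/2}s+p^{(k-1)/2}\lambda),\ A^{O'}_{[k],\gamma'}\le s\}\bigr|\le e^{-p}|O| .
\]
\end{proposition}

\begin{proof}
The constant $C_1$ is fixed below by a purely geometric requirement. Let $G\subset O$ be the set on the left, and suppose $|G|>\eps|O|$, where $\eps=e^{-p}$. We have $O\subset O'$ and $|O'|\le e^{Cp}|O|$, so $G$ has a $(\gamma,\gamma')$-core $G'$ in $O'$. Put
\[
g=\one_G+\eps\one_O,\qquad\text{so that}\quad\int g^q\le C|G| .
\]
Fix $z_I$ and write $R=R_\gamma(z_I)$. Define
\[
v=\nabla_Iu(z_I,\cdot),\qquad h(x_k)=\av{g(\cdot,x_k)}_R,\qquad w(x_k)=\av{\one_{G'}(\cdot,x_k)}_R\,\one_{\{R\times\{x_k\}\subset O\}} .
\]
These satisfy the hypotheses of Lemma \ref{le:flow}. Integrate the conclusion of that lemma against $t_I\,dz_I$. The left side becomes $\int_{G'}(A^O_{I,\gamma})^2$. Call the two resulting terms on the right $T_1$ and $T_2$.

\emph{The term $T_1$.} Let $z_k\in\mathcal T$, with corresponding cube $Q\in\mathcal S$. Then $\av{\one_O}_{R\times Q}\ge h_Q/2\ge c\eps^2$. Both $R\times Q$ and $R_{\gamma'}(z)$ lie in one product of balls of measure at most $C|R\times Q|$. Hence $M\one_O\ge c\eps^2$ on $R_{\gamma'}(z)$. We choose $C_1$ so that this implies $R_{\gamma'}(z)\subset O'$. The core property and \eqref{eq:pow} then give
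\[
\av w_{B(y_k,\gamma t_k)}^\theta\le\av{\one_{G'}}_{R_\gamma(z)}^\theta\le C\av{\one_G}_{R_{\gamma'}(z)}.
\]
Therefore $T_1\le Cp\int_G(A^{O'}_{[k],\gamma'})^2\le Cps^2|G|$.

\emph{The term $T_2$.} Fix a dyadic cube $Q\subset\R^{d_k}$. The function $u(\cdot,z_Q)$ is multiharmonic in $k-1$ variables. Let $U_Q$ be the set where its nontangential maximal function of aperture $\beta$ exceeds $\lambda$. Then $U_Q\times Q\subset O$. If $z_I$ is such that $Q\in\mathcal S$, then for some child $Q'$
\[
\av{\one_{U_Q}}_R\le\av{\one_O}_{R\times Q'}\le h_{Q'}/\eps<\tfrac12 .
\]
Moreover, the triangle inequality and \eqref{eq:hol} give
\[
\omega(h,Q)^2h_Q^{-\theta}\le\av{W_Q}_R^{\,q},\qquad\text{where } W_Q(x_I)^q=\omega(g(x_I,\cdot),Q)^2\,\av{g(x_I,\cdot)}_Q^{-\theta}.
\]
Apply Corollary \ref{co:carl} to $u(\cdot,z_Q)$ and $W_Q$, and then Lemma \ref{le:bell}(a) for each fixed $x_I$. This gives
\[
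T_2\le\frac Cp\,p^{k-1}\lambda^2\int\sum_Q|Q|\,W_Q(x_I)^q\,dx_I\le Cp^{k-1}\lambda^2\int g^q\le Cp^{k-1}\lambda^2|G| .
\]

We have shown that $\int_{G'}(A^O_{I,\gamma})^2\le C(ps^2+p^{k-1}\lambda^2)|G|$. Since $|G'|\ge|G|/2$, this is impossible when $C_0$ is large.
\end{proof}

From now on, write $\Lambda=p^{k/2}\mu+p^{k-1}\lambda$. Replacing $p$ by a fixed multiple changes $\Lambda$ by at most a constant factor.

\begin{corollary}\label{co:part}
Let $u$ be regular, $\gamma<\beta$ and $I\subset[k]$. For every $p\ge2$ and every open set $O\supset\{N_\beta>\lambda\}$ of finite measure,
\[
\bigl|\{A^O_{I,\gamma}>Cp^{-|I|/2}\Lambda,\ A_\beta\le\mu\}\bigr|\le e^{-p}|O| .
\]
\end{corollary}

\begin{proof}
We use downward induction on $|I|$. For $I=[k]$ the set is empty, since $A_\gamma\le CA_\beta$. Otherwise choose $j\notin I$, and put $J=I\cup\{j\}$ and $\gamma'=(\gamma+\beta)/2$. Let $M_J$ be the maximal operator in the variables $x_J$, and let $O'=\{M_J\one_O>e^{-C_1(p+1)}\}$. This set is open by Fatou's lemma, contains $O$, and satisfies $|O'|\le e^{C_2p}|O|$ for some constant $C_2$.

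Apply the induction hypothesis to $J$, $\gamma'$ and $O'$, with $(C_2+2)p$ in place of $p$. Outside a set of measure $e^{-2p}|O|$, we obtain
\[
A^{O'}_{J,\gamma'}\le s:=Cp^{-|J|/2}\Lambda\qquad\text{on }\{A_\beta\le\mu\}.
\]
Next freeze $x_{J^c}$. By continuity, the nontangential maximal function of $u(\cdot,x_{J^c})$ is at most $N_\beta(\cdot,x_{J^c})$. So Proposition \ref{pr:desc}, with $p+1$ in place of $p$, applies on almost every slice. Outside a further set of measure $e^{-p-1}|O|$, it gives
\[
A^O_{I,\gamma}\le C(p^{1/2}s+p^{|I|/2}\lambda)\le Cp^{-|I|/2}\Lambda\qquad\text{on }\{A_\beta\le\mu\}.
\]
The last step uses $|I|\le k-1$. Finally, $e^{-2p}+e^{-p-1}\le e^{-p}$.
\end{proof}

\section{Control of the maximal function: proof of \eqref{eq:N}}

By \eqref{eq:reg} and monotone convergence, we may assume that $u$ is regular. We may also assume that $\Omega=\{N_\alpha>\lambda\}$ has finite measure. Fix $\alpha<\gamma_0<\gamma_1<\gamma<\beta$.

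If $|u(z)|>\lambda$, then $R_\alpha(z)\subset\Omega$. Hence, for a small constant $c$, the open set $O=\{M\one_\Omega>c\}$ contains $R_{5\beta}(z)$ for all such $z$. In particular,
\begin{equation}\label{eq:ap}
\{N_\beta>\lambda\}\subset O,\qquad|O|\le C|\{N_\alpha>\lambda\}| .
\end{equation}

Suppose that \eqref{eq:N} fails for some $C_0\ge1$. We show that $C_0\le C$. Apply Corollary \ref{co:part} to every $I$, with a large fixed multiple of $p$. We obtain a set $G\subset\{N_\alpha>C_0\Lambda\}$ with $|G|>\frac12e^{-p}|\Omega|$ and
\begin{equation}\label{eq:onG}
A^O_{I,\gamma}\le Cp^{-|I|/2}\Lambda\quad\text{on }G,\qquad\text{for all }I\subset[k].
\end{equation}
Let $G'$ be a $(\gamma_1,\gamma)$-core of $G$ in $O$, and let $G''$ be an $(\alpha,\gamma_0)$-core of $G'$ in $O$. Since $G''$ is nonempty, there is a point $z^0=(y^0,t^0)$ such that $|u(z^0)|>C_0\Lambda\ge\lambda$ and $R_\alpha(z^0)$ meets $G''$. Put
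\[
R^*=R_{5\beta}(z^0)\subset O,\qquad D=G'\cap R_{\gamma_0}(z^0).
\]
By the core property of $G''$, we have $|D|\ge e^{-C_3p}|R^*|$ for some constant $C_3$. So the weight
\[
W=\one_D+e^{-C_3p}\one_{G\cap R^*}
\]
vanishes outside $G$ and satisfies $\int W\le2|D|$.

For $x\in X$ and $I\subset[k]$, define $\square_Iu(x)$ as follows. In each variable $i\in I$, take the value at $z_i^0$ minus the value at $(x_i,0)$. In each other variable, evaluate at $(x_i,0)$. Then
\begin{equation}\label{eq:expand}
u(z^0)=\sum_{I\subset[k]}\square_Iu(x)\qquad\text{for every }x .
\end{equation}
We claim that $\int_D|\square_Iu|^2\le C\Lambda^2|D|$ for every $I$. For $I=\emptyset$ this follows directly from \eqref{eq:onG}.

Let $I\ne\emptyset$. Apply Lemma \ref{le:poin}, with apertures $\gamma_0<\gamma_1$, successively in each variable $i\in I$. Start with $g=\one_D$, and at each later step take for $g$ the average produced by the preceding step. This gives
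\[
\int_D|\square_Iu|^2\le Cp^{|I|}\int\!\!\int_{\{t_i<2t_i^0,\ i\in I\}}|\nabla_Iu(z_I,x_{I^c})|^2\,\rho^\theta\,t_I\,dz_I\,dx_{I^c},
\]
where $\rho=\av{\one_D(\cdot,x_{I^c})}_{R_{\gamma_1}(z_I)}$.

Suppose that $\rho>0$ and $t_i<2t_i^0$ for $i\in I$. Then $R_{\gamma_1}(z_I)\times\{x_{I^c}\}$ meets $D\subset G'$. Since $\gamma_0+2\gamma_1+2\gamma<5\beta$, we also have $R_\gamma(z_I)\times\{x_{I^c}\}\subset R^*\subset O$. By the core property of $G'$, the average $\overline W=\av{W(\cdot,x_{I^c})}_{R_\gamma(z_I)}$ is at least $e^{-Cp}$. Also $\rho\le C\overline W$, so \eqref{eq:pow} gives $\rho^\theta\le C\overline W$. By Tonelli's theorem and \eqref{eq:onG},
\[
\int_D|\square_Iu|^2\le Cp^{|I|}\int(A^O_{I,\gamma})^2\,W\le C\Lambda^2|D| .
\]
This proves the claim. Averaging \eqref{eq:expand} over $D$ gives $|u(z^0)|\le C\Lambda$, so $C_0\le C$. The proof of Theorem \ref{th:main} is complete. \qed

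\section{Proof of Theorem \ref{th:FS}}

We begin with (b). Let $a<b$, and let $(F,H)$ be either $(N_a,A_b)$ or $(A_a,N_b)$. Write $d_F(\lambda)=|\{F>\lambda\}|$. By Theorem \ref{th:main},
\[
d_F(K\lambda)\le d_H(\lambda)+\eta(K)\,d_F(\lambda),
\]
where $\eta(K)$ decays faster than every power of $K$. Choose $K=2^m$ so that $\eta=\eta(K)$ satisfies $\eta K^2<1$ and $\eta c_\Phi^m\le1/2$.

We have $\|F\|_2\le C\|f\|_2$, by the maximal theorem or by Plancherel's theorem. Hence $\eta^jd_F(K^{-j}\lambda)\to0$ as $j\to\infty$, and iteration gives
\[
d_F(\lambda)\le\sum_{j\ge0}\eta^j\,d_H(K^{-j-1}\lambda).
\]
Integrating against $d\Phi(\lambda)$, we get
\[
\int\Phi(F)\le\sum_{j\ge0}\eta^j\int\Phi(K^{j+1}H)\le2c_\Phi^m\int\Phi(H).
\]
Thus $\int\Phi(N_{\beta/2})\le C\int\Phi(A_\beta)\le C\int\Phi(N_{2\beta})$, with constants that now depend on $c_\Phi$. By \eqref{eq:ap}, which does not use regularity, the distribution functions of $N_a$ and $N_b$ are comparable for any two apertures. This proves (b).

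For (a), apply \eqref{eq:N} with $\lambda$ in place of $\mu$ and $p^{-k/2}\lambda$ in place of $\lambda$. With Chebyshev's inequality, this gives
\[
|\{N_\alpha>2C_0p^{k/2}\lambda,\ A_\beta\le\lambda\}|\le e^{-p}|\{N_\alpha>p^{-k/2}\lambda\}|\le e^{-p}p^{kr/2}\int\min(N_\alpha/\lambda,1)^r .
\]
By (b), the right side is at most $C_re^{-p/2}\int\min(A_\beta/\lambda,1)^r$. Take $p=(K/2C_0)^{2/k}$. If this number is less than $2$, then \eqref{eq:FS} follows directly from Chebyshev's inequality and (b). \qed

\section{Proof of Proposition \ref{pr:sharp}}

(a) We use tensor products $u(z)=v_1(z_1)\cdots v_k(z_k)$. For these, $N$ and $A$ are the products of the corresponding one-variable functions. Let $L$ be large and $\delta=e^{-L}$.

For \eqref{eq:NK} and \eqref{eq:FS}, let $P_t$ be the Poisson kernel on $\R^d$, and take in each factor
\[
v(y,t)=L^{-1/2}\int_\delta^1s^{d-1}P_{t+s}(y)\,ds .
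\]
Since $\|P_s\|_2=Cs^{-d/2}$, this is the Poisson extension of a function of $L^2$ norm at most $C$. From $|\nabla P_t|\le Ct^{-d-1}$ we get $|\nabla v|\le CL^{-1/2}\min(\delta^{-1},t^{-1},t^{-2})$. Hence $A_\beta v\le C$ everywhere. On the other hand, $v(x,\delta)\ge cL^{1/2}$ for $|x|<\delta$.

So the tensor product satisfies $A_\beta\le\lambda$ everywhere, with $\lambda$ independent of $L$. It also satisfies $N_\alpha>cL^{k/2}\lambda$ on a set of measure at least $ce^{-nL}$. By the $L^2$ bounds, $|\{N_\alpha>\lambda\}|$ and $\int\min(A_\beta/\lambda,1)^r$, $r\ge2$, are bounded independently of $L$. Take $K=cL^{k/2}$.

For \eqref{eq:AK}, let $v$ be the Poisson extension of the indicator of the half-ball $\{|x|<1,\ x^{(1)}>0\}$, where $x^{(1)}$ is the first coordinate. Near the origin, $v$ differs from $\frac12+\frac1\pi\arctan(y^{(1)}/t)$ by a function with bounded gradient. Hence $|\nabla v(y,t)|\ge c/t$ when $|x|<\delta<t<c$ and $|y-x|<\alpha t$. It follows that $A_\alpha v(x)\ge cL^{1/2}$ for $|x|<\delta$. The tensor product has $N_\beta\le1$ and $|\{A_\alpha>1\}|\le C$, while $|\{A_\alpha>cL^{k/2}\}|\ge ce^{-nL}$. Take $\lambda=1$ and $K=cL^{k/2}$.

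(b) Let $a_i(z_i)$ be the Poisson extension of the indicator of the unit ball of $\R^{d_i}$, and put
\[
u=2^k\prod_{i=1}^ka_i-\prod_{i=1}^k(2a_i-1).
\]
The terms containing all $k$ factors cancel, so $A_\beta\equiv0$. Since $|u|\le1+2^k\prod a_i$, the set $\{N_\alpha>\lambda\}$ has finite measure for every $\lambda>1$. But $N_\alpha\ge2^k-1$ on the product of the unit balls. Choose $\lambda>1$ with $K\lambda<2^k-1$, and let $\eps\to0$. \qed

\end{document}
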